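\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\widetilde{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of cutoff for the sandpile chain]{A short proof of cutoff
for the abelian sandpile Markov chain on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jerison, Levine and Pike proved that the sandpile chain on the complete graph
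$K_n$ has cutoff at time $\frac{1}{4\pi^2}n^3\log n$ with window $O(n^3)$, and
that their upper bound is valid on every graph with $n$ vertices. We give a
short elementary proof of both statements, with better error bounds. For the
upper bound we label each eigenvalue by an integer vector and dominate the whole
Fourier sum by a product over the vertices. For the lower bound we compute the
variance of a sum of roots of unity whose modulus is unchanged by toppling.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple connected graph $G=(V,E)$ on $n\ge2$ vertices, single out a vertex
$s$ as the \emph{sink}, and put $\V=V\setminus\{s\}$. A \emph{sandpile} assigns a
nonnegative number of chips to each vertex of $\V$. A vertex holding at least as
many chips as it has neighbors may \emph{topple} by passing one chip to each
neighbor, and chips that reach $s$ are discarded \cite{BTW88,Dha90}. One step of
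the \emph{sandpile chain} drops a chip on a uniformly random vertex of $V$ and
then topples until no more topplings are possible. The stationary law $U$ is
uniform on the recurrent states. Let $P_\sigma^t$ be the law of the chain after
$t$ steps from a recurrent state $\sigma$.

How large must $t$ be for $P_\sigma^t$ to be close to $U$? Jerison, Levine and
Pike showed that the complete graph is asymptotically the worst case, and that
its mixing time is
\[
t_n:=\frac{1}{4\pi^2}\,n^3\log n
\]
to leading order.

\begin{theorem}[{\cite[Theorem 1.3]{JLP19}}]\label{t.jlp}
Let $G=K_n$, let $\sigma$ be recurrent, and let $c\ge5/4$. Then
\begin{align*}
\|P_\sigma^t-U\|_{\TV}&\le e^{-c} &&\text{if } t\ge t_n+cn^3,\\
\|P_\sigma^t-U\|_{\TV}&\ge 1-e^{-35c} &&\text{if } 0\le t\le t_n-cn^3.
\end{align*}
The first inequality remains true when $K_n$ is replaced by any simple connected
graph on $n$ vertices.
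\end{theorem}

We prove the following two estimates from first principles.

\begin{theorem}\label{t.upper}
On any simple connected graph with $n$ vertices, if $c\ge1/2$ and
$t\ge t_n+cn^3$, then
\[
\|P_\sigma^t-U\|_{\TV}\le\tfrac12\|P_\sigma^t-U\|_2\le 2e^{-8c}.
\]
\end{theorem}

\begin{theorem}\label{t.lower}
On $K_n$, if $c\ge0$ and $0\le t\le t_n-cn^3$, then
\[
\|P_\sigma^t-U\|_{\TV}\ge 1-10e^{-4\pi^2c}.
\]
\end{theorem}

Together they imply Theorem~\ref{t.jlp}. Indeed, for $c\ge5/4$ we have
$7c>\log2$ and $(4\pi^2-35)c>5>\log10$, so $2e^{-8c}\le e^{-c}$ and
$10e^{-4\pi^2c}\le e^{-35c}$.

\subsection{Two simplifications}

The upper bound in \cite{JLP19} passes through the smoothing parameter of the
Laplacian lattice, which is estimated by a lemma of Micciancio and Regev
\cite{MR07}. The direct form of that argument gives the leading constant
$\frac1{16}$. To reach $\frac1{4\pi^2}$, the eigenvalues are split into two
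classes, one class is controlled by the order of the sandpile group, and the
threshold between the classes is optimized \cite[Theorems 4.4 and 4.5]{JLP19}.

Here a single inequality covers all the eigenvalues. We label them by distinct
integer vectors $m\in\Z^V$, and show that for $t\ge t_n+cn^3$ the eigenvalue
$\lambda$ with label $m$ satisfies
\begin{equation}\label{e.key}
|\lambda|^{2t}\le n^{-\ell(m)}q^{\|m\|^2},\qquad q=e^{-16(c-1/10)},
\end{equation}
where $\ell(m)$ is the number of nonzero coordinates of $m$. The right side is a
product over the vertices, so it can be summed at once. The point of using
$\ell(m)$ is that it never exceeds $n$. As a result, the sharp quadratic
approximation to the sine is needed only at a scale where it is accurate.

The lower bound in \cite{JLP19} uses an average of $(n-1)(n-2)$ eigenfunctions,
whose variance is found by sorting their pairwise products into six classes. Up
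to an affine change, that statistic is $|S|^2$, where $S$ is the sum of
$e^{2\pi i\eta(v)/n}$ over $v\in\V$ and $\eta$ is the sandpile. We work with $S$
itself, evaluated before any toppling takes place. This replaces a fourth moment
by a second moment, in which there is only one kind of cross term.

\subsection{Related work}

The only earlier proof of Theorem~\ref{t.jlp} known to us is the original one.
We keep its starting point, the description of the spectrum by multiplicative
harmonic functions, and its device of rotating an eigenvalue onto the positive
real axis. These functions are the exponentials of the toppling invariants of
Dhar, Ruelle, Sen and Verma \cite{DRSV95}. The Fourier method, and the hypercube
computation that our final summation resembles, are classical \cite{Dia88}.

Our integer labels are the \emph{prevectors} of Hough, Jerison and Levine
\cite{HJL19}. They used prevectors to prove cutoff on the two-dimensional torus,
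and also bounded their lengths by means of the operator norm of the Laplacian.
Hough and Son \cite{HS21} extended that work to tiling graphs. The fact that
this operator norm is at most $n$ appears in Anderson and Morley \cite{AM85}.
What we add is the estimate by support size that leads to \eqref{e.key}.

The lower bound follows a strategy that Wilson \cite{Wil03} introduced for the
Rudvalis shuffle: find a complex eigenfunction of a lifted chain whose modulus
depends only on the original chain. Our variance estimate parallels the one in
his Lemma~2. Our contribution is to notice that the statistic of \cite{JLP19}
comes from such a lift.

Blachar, Hermon and Salez \cite{BHS26} recently gave a general cutoff criterion
for continuous time random walks on abelian groups. It takes a lower bound on
the mixing time as input and does not locate the cutoff, so it does not yield
Theorem~\ref{t.jlp}.

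\subsection{Outline}

Section~\ref{s.chain} describes the chain as a random walk on a group.
Section~\ref{s.upper} proves Theorem~\ref{t.upper}, and Section~\ref{s.lower}
proves Theorem~\ref{t.lower}. The only outside ingredients are the standard
description of recurrent sandpiles and Plancherel's formula.
Section~\ref{s.dual}, which is not needed for cutoff, derives the other three
theorems stated in the introduction of \cite{JLP19}. We do not reprove the
degree-dependent bounds of that paper, which are stronger than
Theorem~\ref{t.upper} on sparse graphs.

\subsection{Notation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and
inner product, $e_v$ for the standard basis vectors of $\R^V$, and $\one$ for
the all-ones vector. Logarithms are natural. Numbered results of \cite{JLP19}
are cited as in the arXiv version of November 2015.

\section{The Sandpile Chain}\label{s.chain}

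The \emph{Laplacian} of $G$ is the symmetric matrix $L$ given by
\[
(Lx)_v=\sum_{u\sim v}(x_v-x_u),\qquad x\in\R^V.
\]
Deleting the row and column of $s$ gives the \emph{reduced Laplacian} $\Delta$.
The columns of $L$ add up to zero, so the \emph{sandpile group} can be written
in two ways:
\[
\Gamma=\Z^{\V}/\Delta\Z^{\V}=\Z^V/(L\Z^V+\Z e_s).
\]
We use the standard fact that every class of $\Gamma$ contains exactly one
recurrent sandpile \cite{Dha90}, \cite[Section 2]{HLMPPW08}. Thus $U$ is the
uniform law on $\Gamma$. A toppling subtracts a column of $\Delta$ and does not
change the class. Hence $P_\sigma^t$ is the law of the class of $\sigma+N$,
where $N_v$ counts the chips dropped at $v$ during the first $t$ steps.
Translation preserves distances to $U$, so we take $\sigma$ to be the zero class
and write $P^t$ for $P^t_\sigma$.

The drops are independent and uniform. For every function
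$h:V\to\C\setminus\{0\}$ we therefore have
\begin{equation}\label{e.multi}
\EE\prod_{v\in V}h(v)^{N_v}=\lambda_h^t,\qquad\text{where}\quad
\lambda_h:=\frac1n\sum_{v\in V}h(v).
\end{equation}

\subsection{Spectral properties}

Let $\X=\{x\in\R^V: Lx\in\Z^V\}$, a set that is invariant under translation by
$\Z^V+\R\one$. For $x\in\X$ put
\[
h_x(v)=e^{2\pi i(x_v-x_s)},\qquad v\in V.
\]
Note that $h_x=h_y$ exactly when $x-y\in\Z^V+\R\one$. The elements of
$\HH=\{h_x:x\in\X\}$ are the multiplicative harmonic functions of \cite{JLP19}.

Every character of $\Z^V$ has the form $z\mapsto e^{2\pi i\langle x,z\rangle}$.
It is trivial on $\Z e_s$ if and only if $x_s\in\Z$. Since $L$ is symmetric, it
is trivial on $L\Z^V$ if and only if $x\in\X$. So the characters of $\Gamma$ are
the maps $z\mapsto\prod_v h(v)^{z_v}$ with $h\in\HH$. By \eqref{e.multi}, the
corresponding Fourier coefficients of $P^t$ are the numbers $\lambda_h^t$.

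We need two facts about $L$ itself.

\begin{lemma}\label{l.norm}
The kernel of $L$ is $\R\one$, and $\|Lx\|\le n\|x\|$ for all $x\in\R^V$.
\end{lemma}

\begin{proof}
We have $\langle x,Lx\rangle=\sum_{\{u,v\}\in E}(x_u-x_v)^2$, which vanishes
only for constant $x$ because $G$ is connected. Summing over all unordered pairs
instead of over edges gives
\[
0\le\langle x,Lx\rangle\le n\|x\|^2-\langle x,\one\rangle^2\le n\|x\|^2.
\]
Hence the eigenvalues of the symmetric matrix $L$ lie in $[0,n]$.
\end{proof}

\subsection{Mixing times}

For a probability measure $Q$ on $\Gamma$, set
\[
\|Q-U\|_{\TV}=\max_{A\subseteq\Gamma}\bigl(Q(A)-U(A)\bigr),\qquad
\|Q-U\|_2^2=|\Gamma|\sum_{g\in\Gamma}\bigl(Q(g)-U(g)\bigr)^2.
\]
The Cauchy--Schwarz inequality and Plancherel's formula give
\begin{equation}\label{e.plancherel}
4\|P^t-U\|_{\TV}^2\le\|P^t-U\|_2^2=\sum_{h\in\HH\setminus\{1\}}|\lambda_h|^{2t}.
\end{equation}

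\section{Prevectors}\label{s.upper}

In this section $G$ is arbitrary. Given $h\in\HH$, write
$\lambda_h=|\lambda_h|e^{2\pi i\theta}$ and choose $x\in[-\frac12,\frac12]^V$
with $h(v)=e^{2\pi i(\theta+x_v)}$ for all $v$. If $h=h_y$ with $y\in\X$, then
$x-y\in\Z^V+\R\one$. Therefore $x\in\X$ and $h_x=h$. Taking real parts in
$|\lambda_h|=\frac1n\sum_v e^{2\pi ix_v}$ gives
\begin{equation}\label{e.sine}
1-|\lambda_h|=\frac2n\sum_{v\in V}\sin^2(\pi x_v).
\end{equation}

Fix one such $x$ for each $h$, and call $m_h:=Lx\in\Z^V$ the \emph{prevector} of
$h$. By Lemma~\ref{l.norm}, $m_h$ determines $x$ up to an additive constant, and
so it determines $h=h_x$. Thus \emph{the map $h\mapsto m_h$ is injective}, and
$m_h\ne0$ when $h\ne1$.

\begin{lemma}\label{l.main}
Let $h\in\HH$, and let $\ell$ be the number of nonzero coordinates of $m=m_h$.
Then
\[
1-|\lambda_h|\ge\frac{8\|m\|^2}{n^3}
\qquad\text{and}\qquad
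1-|\lambda_h|\ge\frac{2\pi^2\ell}{n^3+\pi^2n^2}.
\]
\end{lemma}

\begin{proof}
Since $m$ has integer entries, Lemma~\ref{l.norm} gives
\[
\ell\le\|m\|^2\le n^2\|x\|^2.
\]
The first bound follows from \eqref{e.sine} and the inequality
$\sin^2(\pi x_v)\ge4x_v^2$, valid for $|x_v|\le\frac12$.

For the second, note that $\sin^2u\ge u^2/(1+u^2)$ when $|u|\le\pi/2$; this is a
rearrangement of $|\tan u|\ge|u|$. Using in turn $x_v^2\le\|x\|^2$, then
$\|x\|^2\ge\ell/n^2$, and then $\ell\le n$, we obtain
\[
\sum_{v\in V}\sin^2(\pi x_v)
\ge\frac{\pi^2\|x\|^2}{1+\pi^2\|x\|^2}
\ge\frac{\pi^2\ell}{n^2+\pi^2\ell}
\ge\frac{\pi^2\ell}{n^2+\pi^2n}.
\]
Substitute this in \eqref{e.sine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.upper}]
Put
\[
T=\frac{n^3+\pi^2n^2}{4\pi^2}\log n=t_n+\frac{n^2\log n}{4}.
\]
Since $\log n\le n/e$ and $4e>10$, we have $t\ge T+(c-\frac1{10})n^3$. Apply the
second bound of Lemma~\ref{l.main} to the summand $T$ and the first bound to the
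summand $(c-\frac1{10})n^3$. With $q=e^{-16(c-1/10)}$, this gives
\[
|\lambda_h|^{2t}\le e^{-2t(1-|\lambda_h|)}\le n^{-\ell(m_h)}\,q^{\|m_h\|^2},
\]
which is \eqref{e.key}. The prevectors in \eqref{e.plancherel} are distinct and
nonzero, so
\[
\|P^t-U\|_2^2
\le\sum_{m\in\Z^V\setminus\{0\}}n^{-\ell(m)}q^{\|m\|^2}
=\Bigl(1+\frac2n\sum_{j\ge1}q^{j^2}\Bigr)^{n}-1
\le e^{2q/(1-q)}-1.
\]
For $c\ge\frac12$ we have $q<\frac1{100}$, and the right side is at most
$3q=3e^{1.6}e^{-16c}\le16e^{-16c}$.
\end{proof}

\section{The Complete Graph}\label{s.lower}

Now let $G=K_n$ and $\omega=e^{2\pi i/n}$. For $z\in\Z^V$ define
\[
S(z)=\sum_{v\in\V}\omega^{z_v}.
\]
Adding $e_s$ to $z$ has no effect on $S$. Every entry of $L$ is congruent to
$-1$ modulo $n$, so adding a column of $L$ to $z$ multiplies each term of $S$ by
$\omega^{-1}$. It follows that \emph{$|S|$ is a well-defined function on
$\Gamma$}. We show that it is usually of order $\sqrt n$ at most under $U$, and
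much larger under $P^t$.

\begin{proof}[Proof of Theorem~\ref{t.lower}]
The condition $t_n-cn^3\ge0$ says that $e^{4\pi^2c}\le n$. The claim is
therefore trivial for $n\le10$, and we assume $n>10$. Expand
\begin{equation}\label{e.square}
|S(z)|^2=n-1+\sum_{u,v\in\V,\ u\ne v}\omega^{z_u-z_v}.
\end{equation}
By the observation above, each $z\mapsto\omega^{z_u-z_v}$ is a character of
$\Gamma$. It takes the value $\omega\ne1$ at $e_u$, so its mean under $U$ is
zero. Hence
\begin{equation}\label{e.stationary}
\EE_U|S|^2=n-1.
\end{equation}

Next evaluate $S$ at the vector $N$ of chip counts. By \eqref{e.multi}, we have
$\EE\,\omega^{N_v}=\mu^t$ and $\EE\,\omega^{N_u-N_v}=\lambda^t$ for $u\ne v$,
where
\[
\mu=1+\frac{\omega-1}{n},\qquad \lambda=1-\frac\delta n,\qquad
\delta=|\omega-1|^2=2-\omega-\overline\omega.
\]
Since $|\mu|^2=\lambda+\delta/n^2$ and $\delta\le4$, we have
$0<\lambda\le|\mu|^2$. Set $M=|\EE S(N)|=(n-1)|\mu|^t$. Then \eqref{e.square}
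gives
\begin{equation}\label{e.variance}
\EE\bigl|S(N)-\EE S(N)\bigr|^2
=n-1+(n-1)(n-2)\lambda^t-(n-1)^2|\mu|^{2t}\le n-1.
\end{equation}

Let $A\subseteq\Gamma$ be the set on which $|S|\ge M/2$. If the class of $N$ is
outside $A$, then $|S(N)-\EE S(N)|>M/2$. Markov's inequality, applied to
\eqref{e.stationary} and \eqref{e.variance}, shows that $U(A)$ and
$P^t(\Gamma\setminus A)$ are each at most $4(n-1)/M^2$. Therefore
\begin{equation}\label{e.separate}
\|P^t-U\|_{\TV}\ge1-\frac{8}{(n-1)|\mu|^{2t}}.
\end{equation}

Finally, put $a=4\pi^2/n^3$. We have $\delta/n\le a\le2/n$, so
\[
|\mu|^2=1-\frac\delta n\Bigl(1-\frac1n\Bigr)
\ge1-a+\frac an\ge1-a+\frac{a^2}{2}\ge e^{-a}.
\]
For $t\le t_n-cn^3$ this gives $|\mu|^{2t}\ge e^{-at}\ge e^{4\pi^2c}/n$. Insert
this in \eqref{e.separate} and use $8n/(n-1)\le10$.
\end{proof}

\begin{remark}
Theorems~\ref{t.upper} and~\ref{t.lower} also recover the extremal property of
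$K_n$ noted in \cite{JLP19}. Let $t_{\mathrm{mix}}(G,\e)$ be the first time at
which the total variation distance is at most $\e$. For fixed $\e\in(0,1)$,
uniformly over simple connected graphs $G$ on $n$ vertices,
\[
t_{\mathrm{mix}}(G,\e)\le t_n+O_\e(n^3),\qquad
t_{\mathrm{mix}}(K_n,\e)=t_n+O_\e(n^3).
\]
\end{remark}

\section{Dual Lattices}\label{s.dual}

For completeness we derive the remaining theorems in the introduction of
\cite{JLP19} from \eqref{e.sine}. The arguments in this section are condensed
versions of the original ones, and we claim no novelty for them.

Assume $|\Gamma|>1$. Let $H^t$ be the law at time $t$ of the chain whose steps
occur at the times of a rate one Poisson process. Its Fourier coefficients are
$e^{-t(1-\lambda_h)}$. The discrete and continuous time spectral gaps are
\[
\gamma_d=\min_{h\in\HH\setminus\{1\}}(1-|\lambda_h|),\qquad
\gamma_c=\min_{h\in\HH\setminus\{1\}}(1-\Re\lambda_h).
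\]
The dual $\Lambda^*$ of a lattice $\Lambda$ is taken within its real span. The
\emph{smoothing parameter} $\eta_\e(\Lambda)$ is the number $\eta>0$ for which
$\sum_{x\in\Lambda^*\setminus\{0\}}e^{-\pi\eta^2\|x\|^2}=\e$.

Put $\Lambda_d=L\Z^V$ and $\Lambda_c=\Delta\Z^{\V}$. Let $L^+$ be the
pseudoinverse of $L$, and let $\Z_0^V$ consist of the integer vectors with
coordinate sum zero. Extending vectors on $\V$ by zero at $s$, we have
\[
\Lambda_d^*=L^+\Z_0^V=\{x\in\X:\langle x,\one\rangle=0\},\qquad
\Lambda_c^*=\Delta^{-1}\Z^{\V}=\{x\in\X:x_s=0\}.
\]
For $x\in\Lambda_c^*$, we have $h_x=1$ exactly when $x\in\Z^{\V}$. For
$x\in\Lambda_d^*$, we have $h_x=1$ exactly when $x$ lies in $\mathbb W$, the
orthogonal projection of $\Z^V$ onto $\one^\perp$.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and 1.4]{JLP19}}]\leavevmode
\begin{enumerate}
\item If $y$ and $z$ are shortest vectors of $\Lambda_c^*\setminus\Z^{\V}$ and
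$\Lambda_d^*\setminus\mathbb W$, respectively, then
\[
8\|y\|^2\le n\gamma_c\le2\pi^2\|y\|^2,\qquad
8\|z\|^2\le n\gamma_d\le2\pi^2\|z\|^2.
\]
\item For every $\e>0$,
\begin{align*}
\|H^t-U\|_2^2&\le\e\quad\text{if } t\ge\tfrac{\pi}{16}\,n\,\eta_\e^2(\Lambda_c),\\
\|P^t-U\|_2^2&\le\e\quad\text{if } t\ge\tfrac{\pi}{16}\,n\,\eta_\e^2(\Lambda_d).
\end{align*}
\item If $\beta_1$ is the least positive eigenvalue of $L$, then
$\gamma_d\le4\pi^2/(\beta_1^2n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $h\in\HH$, let $y_h\in\Lambda_c^*$ and $z_h\in\Lambda_d^*$ be shortest among
the vectors $x$ of these lattices with $h_x=h$. We claim that
\begin{equation}\label{e.length}
\begin{aligned}
8\|y_h\|^2&\le n(1-\Re\lambda_h)\le2\pi^2\|y_h\|^2,\\
8\|z_h\|^2&\le n(1-|\lambda_h|)\le2\pi^2\|z_h\|^2.
\end{aligned}
\end{equation}
The coordinates of $y_h$ lie in $[-\frac12,\frac12]$, and
$n(1-\Re\lambda_h)=2\sum_v\sin^2(\pi(y_h)_v)$. So the first line follows from
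$4u^2\le\sin^2(\pi u)\le\pi^2u^2$ for $|u|\le\frac12$. In the second line, the
lower bound follows in the same way from \eqref{e.sine}, because projecting that
vector $x$ onto $\one^\perp$ preserves $h_x$ and does not increase its length.
The upper bound follows from $n|\lambda_h|\ge\sum_v\cos(2\pi(z_h)_v)$.

Minimizing \eqref{e.length} over $h\ne1$ proves (1). For (2), the vectors $z_h$
with $h\ne1$ are distinct and nonzero, so \eqref{e.plancherel} and
\eqref{e.length} give
\[
\|P^t-U\|_2^2\le\sum_{x\in\Lambda_d^*\setminus\{0\}}e^{-16t\|x\|^2/n}\le\e
\]
once $16t/n\ge\pi\eta_\e^2(\Lambda_d)$. The same argument with $y_h$ applies to
$\|H^t-U\|_2^2=\sum_{h\ne1}e^{-2t(1-\Re\lambda_h)}$. For (3), the vectors
$L^+(e_u-e_v)$ generate $\Lambda_d^*$, so one of them lies outside $\mathbb W$.
Its squared length is at most $2/\beta_1^2$, and (1) completes the proof.
\end{proof}

\end{document}
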